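\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\hHI}{\widehat{HI}{}}
\newcommand{\IS}{\mathcal{IS}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\redh}{\widetilde{H}}
\newcommand{\im}{\operatorname{im}}
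\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Complete Intersections and Intersection Spaces]{Deformation of Complete Intersections with Arbitrary Singularities and the Cohomology of Intersection Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Banagl and Maxim compared the cohomology of the intersection space of a projective hypersurface with an isolated singularity to the cohomology of a smoothing. We extend their Stability Theorem to all reduced projective complete intersections, with no condition on the singularities, and to deformations whose general fiber may be singular. The invariant is a Poincar\'e duality algebra which, for one singular point, is the cohomology ring of the intersection space together with a top class. It is stable outside the middle degree. Quadrics aside, it is stable under smoothing in the middle degree exactly when the dimension is odd and all singularities are nodes. We also split a self-dual intersection space complex off the nearby cycles for all isolated complete intersection singularities, without the semisimplicity hypothesis of Banagl, Budur and Maxim. For an arbitrary projective hypersurface, a summand of this kind common to all generic smoothings exists if and only if the hypersurface is a rational homology manifold away from finitely many points.
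\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A singular projective complete intersection $V$ can be approached by manifolds from two sides: it is the target of a resolution, and it is the limit of a family of smooth varieties. Intersection cohomology $IH^*(V)$ is suited to the first approach. By the decomposition theorem, it is a summand of the intersection cohomology of every resolution, partial or complete, however bad the singularities are. Banagl's cohomology of intersection spaces $HI^*(V)$ is suited to the second approach, but this has been established only for conifolds and for hypersurfaces with isolated singularities, and only for deformations with smooth general fiber. Our question is what remains true without these restrictions.

Let $V$ have complex dimension $n$ and isolated singularities, let $M$ be the exterior of the singular points, and let $L=\partial M$. The middle perversity intersection space $IV$ of \cite{Ba} is obtained from $M$ by coning off the homology of $L$ in degrees below $n$, and $HI^*(V)=H^*(IV;\Q)$. Suppose that $V$ is a projective hypersurface with one singular point, that $n\neq2$, and that $V_s$ is a nearby smoothing. The Stability Theorem of Banagl and Maxim \cite[Theorem 4.1]{BM} says that $HI^i(V)\cong H^i(V_s)$ for $i\neq n,2n$, and that this holds for $i=n$ exactly when the local monodromy $T$ is trivial. They also compute the Betti numbers for several isolated singular points, and indicate how differential forms can be used when $n=2$.

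The strongest later result that we know of is due to Banagl, Budur and Maxim \cite[Theorem 3.2]{BBM}. For a hypersurface with one singular point and $n>2$, they compute $HI^*$ by a perverse sheaf. If $T$ is semisimple in the eigenvalue $1$, their sheaf is self-dual and a direct summand of the nearby cycle complex. For non-isolated singularities there are constructions of Agust\'in and Fern\'andez de Bobadilla \cite{AB}, which can be obstructed, and of Geske \cite{Ge}, which involve choices. We are not aware of a stability theorem for either.

Our starting point is that Banagl's ring can be characterized without mentioning the singular set. Once a top class is added, it is the smallest Poincar\'e duality algebra under $H^*(V)$ that agrees with $H^*(V)$ below degree $n$ and contains $H^n(V)$. This description makes sense for arbitrary singularities. We take it as the definition of an algebra $\hHI^*(V)$, which depends only on the ring $H^*(V)$ and the fundamental class (Definition \ref{def.hi}). For smooth $V$ it is $H^*(V)$. For one singular point it is Banagl's ring in all degrees below $2n$. In general, if $V$ is a rational homology manifold off a subvariety $Z$ of dimension $\sigma$, then Banagl's construction applied to the exterior of $Z$ gives $\hHI^i(V)$ for $2\sigma+1<i<2n-2\sigma-1$ (Proposition \ref{prop.compare}). We do not assert that $\hHI^*$ agrees with the theories of \cite{AB} or \cite{Ge} for non-isolated singularities. Our main result is Theorem \ref{thm.stab}.\\

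\noindent\textbf{Theorem.} {\it Let $V$ be a reduced projective complete intersection of dimension $n\geq1$, with arbitrary singularities. For every nearby complete intersection $V'$, singular or not, $\hHI^*(V)$ is a subalgebra of $\hHI^*(V')$, and
\[ \hHI^i(V)\cong \hHI^i(V')\quad\text{for all } i\neq n. \]
If $V'=V_s$ is smooth, the codimension of $\hHI^n(V)$ in $H^n(V_s)$ is the rank of the intersection form on $\ker(H_n(V_s)\to H_n(V))$. If $V$ is singular and not a quadric, then
\[ \hHI^n(V)\cong H^n(V_s) \]
if and only if $n$ is odd and every singular point of $V$ is a node.}\\

A family of cubic surfaces shows what can happen when the nearby fiber is singular. Let $V_s\subset\PP^3$ be given by
\[ xyz+(x+y+z+sw)^3=0. \]
The surface $V=V_0$ is the cone over a smooth plane cubic. Its Betti numbers are $1,0,1,2,1$, and those of $IH^*(V)$ are $1,2,1,2,1$. For $s\neq0$, the surface $V_s$ is a quotient of $\PP^2$ by a group of order three, with three $A_2$-points, and all three theories have Betti numbers $1,0,1,0,1$. So both ordinary and intersection cohomology jump at $s=0$. The exterior of the vertex of $V$ is a disc bundle over a torus, and $IV$ is obtained from it by coning off two circles that generate the first rational homology. Thus $\hHI^*(V)$ has Betti numbers $1,0,1,0,1$ and does not jump.

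The inclusion $\hHI^*(V)\subset H^*(V_s)$ is induced by a continuous map. In Section \ref{sec.maps} we realize $\hHI^*(V)$ by attaching $(n+1)$-cells to $V_s$. For one singular point and $n\geq3$, we obtain Banagl's space in the same way from the punctured manifold $V_s$. These maps go in the direction opposite to the map of \cite[Proposition 5.1]{BM}, and they need no hypothesis on torsion.

Mirror symmetry exchanges resolutions with deformations, and so suggests that the subalgebra above should come from a splitting of sheaves, as in the decomposition theorem. In Section \ref{sec.sheaves} we construct a self-dual perverse sheaf $\IS_V$ from $V$ alone and prove the following (Theorems \ref{thm.split} and \ref{thm.iff}).\\

\noindent\textbf{Theorem.} {\it If $V$ is compact with isolated complete intersection singularities and $r:V_s\to V$ is the specialization map of any flat deformation, then
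\[ Rr_*\IS_{V_s}\cong\IS_V\oplus\cC, \]
with $\cC$ supported on $\Sing V$. If $V$ is any reduced projective hypersurface, then the nearby cycle complexes of its generic pencils have a common summand extending $\Q_{V_{\rm reg}}[n]$ if and only if $V$ is a rational homology manifold away from a finite set. In that case $\IS_V$ is such a summand.}\\

The first assertion removes the hypotheses of \cite{BBM} on the monodromy, the dimension, the embedding dimension, the number of singular points, and the smoothness of the fibers and of the total space. The second applies, for instance, to every hypersurface in $\PP^4$ with canonical singularities. Section \ref{sec.examples} contains this and other examples.\\

\textbf{Notation.} Homology and cohomology have rational coefficients unless $\Z$ is displayed. A \emph{variety} is a compact, connected, reduced complex space of pure dimension $n\geq1$, possibly reducible. The radical of a bilinear form on a vector space $E$ is $\rad E$, and $E^*$ is the dual space. A \emph{node} is an $A_1$-singularity.

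\section{Background on Intersection Spaces and Duality Algebras}\label{sec.spaces}

Let $V$ be a variety, and let $Z\subset V$ be a nonempty closed analytic subset of dimension $\sigma<n$ such that $V-Z$ is a rational homology manifold. Triangulate $(V,Z)$, let $M$ be the complement of an open regular neighborhood of $Z$, and let $L$ be the frontier of that neighborhood. Then $H^*(M,L)=H^*(V,Z)$, and Poincar\'e duality on $V-Z$ gives
\begin{equation}\label{eq.pd}
H^i(M)\cong H^{2n-i}(V,Z)^*.
\end{equation}
A \emph{truncation} of $L$ is a map $L_{<n}\to L$ which is a homology isomorphism in degrees below $n$ and whose source has no homology in degrees $\geq n$. With rational coefficients one always exists: take the $(n-1)$-skeleton of $L$ together with a set of $n$-cells whose boundaries form a basis of the space of $(n-1)$-boundaries. Following Banagl \cite{Ba}, put
\[ IV=M\cup\cone(L_{<n}),\qquad HI^*(V)=H^*(IV). \]
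The set $Z$ is suppressed from the notation. When $Z=\Sing V$ is finite, these are the groups studied in \cite{BM}.

\begin{defn}
A factorization $c=ba$ of a morphism in an abelian category is \emph{admissible} if $a$ is a monomorphism and $b$ is an epimorphism. It is \emph{minimal} if, in addition, $\ker b\subset\im a$.
\end{defn}

For a linear map $c:A\to B$, a minimal factorization is unique up to isomorphism, and its middle term is $\ker c\oplus\im c\oplus\coker c$. The formulae of \cite{Ba} for $HI^*$ can be put as follows.

\begin{lem}\label{lem.banagl}
In the sequence $H^i(V,Z)\to\redh^i(IV)\to H^i(M)$, the first map is bijective for $i<n$ and the second is bijective for $i>n$. For $i=n$ the two maps form a minimal factorization.
\end{lem}

\begin{proof}
We have $\redh^*(IV)=H^*(M,L_{<n})$. The sequence of this pair shows that the second map is bijective for $i>n$ and onto for $i=n$. The group $H^i(L,L_{<n})$ is zero for $i<n$ and is $H^n(L)$ for $i=n$. By the sequence of the triple $(M,L,L_{<n})$, the first map is bijective for $i<n$. For $i=n$ it is injective, with image the kernel of the composition $H^n(IV)\to H^n(M)\to H^n(L)$. This kernel contains the kernel of the second map.
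\end{proof}

We now remove $Z$ from this description. A \emph{Poincar\'e algebra} is a finite dimensional graded commutative $\Q$-algebra $R=R^0\oplus\dots\oplus R^{2n}$ with $R^0=\Q$ and a trace $\int:R^{2n}\to\Q$ for which $\langle u,v\rangle=\int uv$ is nondegenerate. On $H^*(V)$ we use the trace given by the fundamental class $[V]$.

\begin{defn}\label{def.hi}
A \emph{duality extension} of $V$ is a Poincar\'e algebra $R$ with a trace preserving homomorphism $\alpha:H^*(V)\to R$ which is bijective in degrees below $n$ and injective in degree $n$. Write
\[ \Lambda(R)=(\alpha H^n(V))^\perp\subset R^n. \]
The extension is \emph{minimal} if $\Lambda(R)\subset\alpha H^n(V)$. A minimal duality extension is denoted by $\hHI^*(V)$.
\end{defn}

Let $\beta:R^i\to H^{2n-i}(V)^*$ be the adjoint of $\alpha$. It is bijective for $i>n$. For $i=n$ it is onto, with kernel $\Lambda(R)$. So $R$ is minimal exactly when $\beta\alpha$ is a minimal factorization of the cup product map $H^n(V)\to H^n(V)^*$. In particular,
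\begin{equation}\label{eq.dim}
\dim\hHI^n(V)=b_n(V)+\dim\rad H^n(V).
\end{equation}

\begin{prop}\label{prop.alg}
{\rm(a)} Every duality extension $R$ contains a minimal one $R_0$ as a subalgebra, with $R_0^i=R^i$ for $i\neq n$. The codimension of $R_0^n$ in $R^n$ is the rank of the form on $\Lambda(R)$.

{\rm(b)} Any two minimal duality extensions are isomorphic as Poincar\'e algebras under $H^*(V)$.
\end{prop}

\begin{proof}
(a) Let $E=\alpha H^n(V)$ and $\Lambda=E^\perp$, so that $\rad\Lambda=\Lambda\cap E$. Choose a complement $C$ of $\rad\Lambda$ in $\Lambda$. The form on $C$ is nondegenerate, and hence so is the form on $R_0^n:=C^\perp\supset E$. Put $R_0^i=R^i$ for $i\neq n$. A product of two classes of positive degree that lands in degree $n$ lies in $E$, since both factors come from $H^*(V)$. Thus $R_0$ is a subalgebra. It is minimal because $\Lambda\cap C^\perp=\rad\Lambda\subset E$.

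(b) Let $(R_1,\alpha_1)$ and $(R_2,\alpha_2)$ be minimal, and write $H^n(V)=E_0\oplus K$ with $K=\rad H^n(V)$. In the orthogonal complement of $E_0$ in $R_j^n$, the subspace $K$ is its own orthogonal, so it has an isotropic complement dual to it. This gives an isometry $\theta:R_1^n\to R_2^n$ with $\theta\alpha_1=\alpha_2$. Define $\theta=\alpha_2\alpha_1^{-1}$ below degree $n$, and extend $\theta$ to higher degrees in the unique way that makes it an isometry. Pairing with classes of degree below $n$ shows that $\theta\alpha_1=\alpha_2$ in all degrees.

To see that $\theta$ is multiplicative, it is enough to check that $\int\theta(u)\theta(v)\theta(w)=\int uvw$ for homogeneous $u,v,w$ with $|u|\leq|v|\leq|w|$ and total degree $2n$. This is clear if $|u|=0$. Otherwise $|v|<n$, so $u$ and $v$ come from $H^*(V)$ and $\theta(u)\theta(v)=\theta(uv)$. The equality follows because $\theta$ is an isometry.
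\end{proof}

\begin{prop}\label{prop.compare}
Suppose that $V$ has a duality extension. Then
\[ \hHI^i(V)\cong HI^i(V)\quad\text{for } 2\sigma+1<i<2n-2\sigma-1. \]
If $Z$ is a point, there are such isomorphisms for all $i<2n$, and they respect all products of degree less than $2n$.
\end{prop}

\begin{proof}
We have $H^j(V,Z)=H^j(V)$ for $j>2\sigma+1$, and for all $j>0$ if $Z$ is a point. For $i\neq n$ the claim follows from Lemma \ref{lem.banagl} and \eqref{eq.pd}. For $i=n$, both spaces are middle terms of minimal factorizations of $H^n(V)\to H^n(V)^*$.

Let $Z$ be a point. The isomorphisms just obtained commute with the maps from $H^i(V)$ for $i\leq n$, and with the maps to $H^i(M)\cong H^{2n-i}(V)^*$ for $0<i<2n$. Consider a product of two classes of positive degree. If it has degree at most $n$, both factors come from $H^*(V)$, so it is preserved. If its degree lies strictly between $n$ and $2n$, then one factor comes from $H^*(V)$, and the product is determined by its image in $H^*(M)$. It is preserved because the two maps to $H^*(M)$ are $H^*(V)$-linear.
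\end{proof}

The idea of completing an intersection space by a fundamental class is due to Klimczak \cite{Kl}, who does so for isolated singularities by attaching cells.

\section{Background on Singularities of Complete Intersections}\label{sec.sing}

We first recall the local theory; see \cite[Chapters 2, 5 and 7]{Lo}. An isolated complete intersection singularity $(V,x)$ has a compact Milnor fiber $F_x$, whose boundary is the link $L_x$. The fiber is homotopy equivalent to a bouquet of $\mu(x)$ spheres of dimension $n$, and the link is $(n-2)$-connected. Let $\rho(x)$ be the rank of the intersection form on $H_n(F_x)$, that is, the rank of $H_n(F_x)\to H_n(F_x,L_x)$. The sequence of the pair gives
\begin{equation}\label{eq.link}
\dim\redh_{n-1}(L_x)=\mu(x)-\rho(x).
\end{equation}
For a hypersurface germ, the Wang sequence gives $\rho(x)=\rk(T-1)$. A node has $\rho=0$ for odd $n$ and $\rho=1$ for even $n$. An $A_2$-point has $\rho=2$ in every dimension.

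Suppose that the variety $V$ has only such singularities and is the fiber over $0$ of a proper flat map to a disc. For small $s$, the fiber $V_s$ again has only such singularities. Let $G_x$ be the part of $V_s$ in a closed Milnor ball around $x\in\Sing V$. The specialization map $r:V_s\to V$ collapses each $G_x$ to $x$ and is an orientation preserving homeomorphism over $V_{\rm reg}$. The space $G_x$ is homotopy equivalent to a bouquet of $n$-spheres. Replacing a conical neighborhood of each singular point $y\in G_x$ by $F_y$ turns $G_x$ into $F_x$. Comparing Euler characteristics,
\begin{equation}\label{eq.gx}
b_n(G_x)=\mu(x)-\sum_{y\in G_x\cap\Sing V_s}\mu(y).
\end{equation}

Now let $V\subset\PP^{n+k}$ be a reduced complete intersection with arbitrary singularities, defined by forms $f=(f_1,\dots,f_k)$ of degrees $d_j\geq2$. We call $V$ a \emph{quadric} if $k=1$ and $d_1=2$. Put
\[ u(z)=\sum_j\frac{|f_j(z)|^2}{|z|^{2d_j}}. \]
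Since $u$ is semialgebraic, we can fix $\epsilon>0$ such that $u$ has no critical value in $(0,\epsilon]$ and $\cN=\{u\leq\epsilon\}$ deformation retracts to $V$. A \emph{nearby} complete intersection $V'$ is one defined by forms $f'$ of the same degrees that are sufficiently close to $f$. It is reduced and lies in $\cN$, and the generic one is smooth. The specialization map is the composition $r:V'\subset\cN\to V$. The segment from $f$ to $f'$ sweeps out a homology in $\cN$, so $r_*[V']=[V]$. For isolated singularities, $r$ is homotopic to the collapsing map above.

For a generic smoothing of a hypersurface, the cohomological part of the next lemma is due to Maxim, P\u{a}unescu and Tib\u{a}r \cite[Theorem 1.2]{MPT}. We use instead the method by which Bott \cite{Bo} and Griffiths \cite{Gr} prove the Lefschetz theorem.

\begin{lem}\label{lem.conn}
For every nearby $V'$, the space $\cN$ is obtained from $V'$, up to homotopy, by attaching finitely many cells of dimension at least $n+1$. Hence $r^*:H^i(V)\to H^i(V')$ is bijective for $i<n$ and injective for $i=n$.
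\end{lem}

\begin{proof}
Let $u'$ be the function associated with $f'$. For $f'$ close to $f$, we have $|u'-u|<\epsilon/4$, and $u'$ has positive derivative along the gradient of $u$ on the collar $\{\epsilon/2\leq u\leq\epsilon\}$. Each gradient line of the collar then crosses the level $u'=3\epsilon/4$ exactly once. So this level is regular, and $\cN$ deformation retracts to $\{u'\leq3\epsilon/4\}$.

View $f'$ as a section of $\bigoplus\mathcal{O}(d_j)$ with the Fubini--Study metrics, Chern connection $\nabla$ and curvature $\Theta$, so that $u'=|f'|^2$. At a critical point of $u'$ outside $V'$, we have $\langle\nabla_\xi f',f'\rangle=0$ for all tangent vectors $\xi$. Thus $\nabla f'$ has rank at most $k-1$ there, and its kernel has complex dimension at least $n+1$. On this kernel the Levi form
\[ \partial\bar\partial u'(\xi,\bar\xi)=|\nabla_\xi f'|^2-\langle\Theta(\xi,\bar\xi)f',f'\rangle \]
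is negative definite, because each $\mathcal{O}(d_j)$ is positive. The real Hessian of $u'$ therefore has at least $n+1$ negative eigenvalues.

Choose a small regular value $\delta$ such that $\{u'\leq\delta\}$ deformation retracts to $V'$. A $C^2$-small perturbation of $u'$ in the interior of $\{\delta\leq u'\leq3\epsilon/4\}$ is a Morse function there, and all its critical points have index at least $n+1$. The lemma follows.
\end{proof}

It is classical that every isolated singularity of a complete intersection other than a node deforms to an $A_2$-point. We need this for non-isolated singularities too, and with control on the degrees.

\begin{lem}\label{lem.a2}
Let $f:(\C^{n+k},0)\to(\C^k,0)$ define a complete intersection germ which is singular and is not a node. There is a polynomial map $g$, of degree $3$ if $k=1$ and of degree $2$ if $k\geq2$, such that $f+tg$ defines an $A_2$-point at $0$ for all small $t\neq0$.
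\end{lem}

\begin{proof}
We first find a linear form $\lambda\neq0$ on $\C^k$, a subspace $W\subset\C^{n+k}$ of dimension $n+1$, and a vector $0\neq v\in W$ such that, at the origin,
\begin{equation}\label{eq.jet}
d(\lambda f)=0,\qquad df|_W=0,\qquad \Hess(\lambda f)(v,W)=0.
\end{equation}
As the germ is singular, some $\lambda$ satisfies the first condition. If $df$ has rank $k-1$, put $W=\ker df$. The form $\Hess(\lambda f)|_W$ is degenerate, since the germ is not a node, and we take $v$ in its radical. If $df$ has smaller rank, then $\dim\ker df\geq n+2$. Take $v\in\ker df$ isotropic for $\Hess(\lambda f)$. Its orthogonal in $\ker df$ contains $v$ and has dimension at least $n+1$, so it contains a suitable $W$.

After linear changes in source and target, $\lambda$ is the last coordinate, $W$ is spanned by the axes of $z_0,\dots,z_n$, and $v=\partial/\partial z_0$. If $k=1$, put $g=z_0^3+z_1^2+\dots+z_n^2$. If $k\geq2$, put
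\[ g_1=z_{n+1}-z_0^2,\qquad g_j=z_{n+j}\ \ (1<j<k),\qquad g_k=z_0z_{n+1}+z_1^2+\dots+z_n^2. \]
Then $g$ satisfies \eqref{eq.jet} and defines an $A_2$-point. Every map $h=g+\tau f$ satisfies \eqref{eq.jet} as well. It defines an $A_2$-point provided that $dh_1,\dots,dh_{k-1}$ are independent, and that the restriction of $h_k$ to $\{h_1=\dots=h_{k-1}=0\}$ has Hessian of rank $n$ and cubic term nonzero on $v$. These conditions are Zariski open in $\tau$ and hold at $\tau=0$. So they hold for all but finitely many $\tau$, and we take $\tau=1/t$.
\end{proof}

\section{Deformation Invariance for Arbitrary Singularities}\label{sec.stab}

Let $V$ be a reduced projective complete intersection and $V_s$ a nearby smooth one. We write $\rho(V)$ for the rank of the intersection form on
\[ \Lambda=\ker(r_*:H_n(V_s)\to H_n(V)). \]

\begin{thm}\label{thm.stab} {\rm(Stability Theorem.)}
Let $V$ be a reduced projective complete intersection of dimension $n\geq1$. Then $\hHI^*(V)$ exists, and the following hold.
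\begin{itemize}
\item[(a)] For every nearby $V'$ there is a monomorphism of Poincar\'e algebras $\hHI^*(V)\to\hHI^*(V')$, compatible with $r^*$, which is bijective in all degrees $i\neq n$.
\item[(b)] For every nearby smooth $V_s$,
\[ b_n(V_s)-\dim\hHI^n(V)=\rho(V). \]
If the singularities are isolated, then $\rho(V)=\sum_{x\in\Sing V}\rho(x)$.
\item[(c)] If $V$ is singular and not a quadric, then $\hHI^n(V)\cong H^n(V_s)$ if and only if $n$ is odd and all singular points of $V$ are nodes.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem.conn} and the equality $r_*[V_s]=[V]$, the map $r^*:H^*(V)\to H^*(V_s)$ is a duality extension. So $\hHI^*(V)$ exists by Proposition \ref{prop.alg}, and the same holds for every nearby $V'$. Lemma \ref{lem.conn} also shows that the composition
\[ H^*(V)\stackrel{r^*}{\longrightarrow}H^*(V')\longrightarrow\hHI^*(V') \]
is a duality extension of $V$. Proposition \ref{prop.alg} now gives (a).

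Poincar\'e duality on $V_s$ identifies $(r^*H^n(V))^\perp$ with $\Lambda$, and the cup product with the intersection form. The first formula of (b) thus follows from Proposition \ref{prop.alg}(a). Smooth complete intersections of the same multidegree are diffeomorphic, so the formula shows that $\rho(V)$ does not depend on $V_s$.

Suppose that $\Sing V$ is finite. Then $H_n(V)$ injects into $H_n(V,\Sing V)\cong H_n(V_s,\bigsqcup F_x)$, so $\Lambda$ is the image of $\bigoplus H_n(F_x)\to H_n(V_s)$. This map preserves intersection numbers, and distinct Milnor fibers are disjoint. A surjection that preserves bilinear forms preserves their rank. Hence $\rho(V)=\sum\rho(x)$.

It remains to prove (c). If all singular points are nodes, they are isolated, and (b) shows that $\rho(V)=0$ exactly when $n$ is odd. Suppose that some singular point $x$, isolated or not, is not a node. Apply Lemma \ref{lem.a2} in an affine chart centered at $x$. Since $V$ is not a quadric, the components of $g$ can be homogenized to forms of degrees $d_j$. We get a nearby $V'$ with an $A_2$-point at $x$. Choose a Milnor ball $B\subset\cN$ for this point, and then a smooth $V_s$ so close to $V'$ that it is nearby to $V$ and that $V_s\cap B$ is the Milnor fiber of the $A_2$-point. Since $B$ is contractible, the image of $H_n(V_s\cap B)$ in $H_n(V_s)$ dies in $H_n(\cN)=H_n(V)$. It therefore lies in $\Lambda$, and $\rho(V)\geq2$.
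\end{proof}

Combining the theorem with Proposition \ref{prop.compare} gives a statement about Banagl's construction itself.

\begin{cor}\label{cor.banagl}
Let $V$ be as in the theorem, and form $IV$ with respect to a subset $Z$ of dimension $\sigma$ as in Section \ref{sec.spaces}. For $2\sigma+1<i<2n-2\sigma-1$,
\[ b_i(IV)=\begin{cases} b_i(V_s), & i\neq n,\\ b_n(V_s)-\rho(V), & i=n.\end{cases} \]
If $Z$ is a point, this holds for all $i<2n$.
\end{cor}

\begin{remark}
For a hypersurface with one singular point we have $\rho(V)=\rk(T-1)$, so the corollary contains \cite[Theorem 4.1]{BM}. In that case the equivalence of $T=1$ with the condition in (c) also follows from A'Campo's theorem that the monodromy has Lefschetz number zero \cite{AC}. Note that $Z$ may be a point even when $\Sing V$ has positive dimension.
\end{remark}

\begin{remark}
By \eqref{eq.dim}, part (b) reads
\[ b_n(V)+\dim\rad H^n(V)+\rho(V)=b_n(V_s). \]
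This refines the bound $b_n(V)\leq b_n(V_s)$ proved for hypersurfaces in \cite{MPT}. Quadrics have to be excluded from (c): a smooth quadric of odd dimension has $b_n=0$, so all reduced quadrics of odd dimension are stable.
\end{remark}

\section{Maps from Smooth Deformations to Intersection Spaces}\label{sec.maps}

We show that the inclusion $\hHI^*(V)\subset H^*(V_s)$ comes from a factorization of the specialization map.

\begin{prop}\label{prop.space}
Let $V$ be a reduced projective complete intersection. There is a space $\widehat{I}V$, obtained from $V_s$ by attaching $\rho(V)$ cells of dimension $n+1$, and a factorization $V_s\subset\widehat{I}V\to V$ of $r$, such that $H^*(V)\to H^*(\widehat{I}V)$ is a minimal duality extension.
\end{prop}

\begin{proof}
The space $\Lambda=\ker(H_n(V_s)\to H_n(\cN))$ is spanned by the boundaries of the $(n+1)$-cells of Lemma \ref{lem.conn}. Choose $\rho(V)$ of these cells whose boundaries give a basis of $\Lambda/\rad\Lambda$, and let $C\subset\Lambda$ be the span of those boundaries. Let $\widehat{I}V$ be the union of $V_s$ with the chosen cells. It maps to $\cN$, and hence to $V$. The restriction $H^*(\widehat{I}V)\to H^*(V_s)$ is bijective in degrees other than $n$. In degree $n$ it is injective, with image the annihilator of $C$. So its image is the subalgebra $R_0$ in the proof of Proposition \ref{prop.alg}(a).
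\end{proof}

For an isolated singularity, the same procedure gives Banagl's space, over the integers.

\begin{prop}
Let $V$ be a variety of dimension $n\geq3$ whose only singular point $x$ is a complete intersection singularity. Let $V_s$ be a smoothing and $p\in V_s$. For a suitable integral truncation of $L=L_x$, the space $IV$ is obtained from $V_s-\{p\}$, up to homotopy, by attaching $\rho(x)$ cells of dimension $n+1$. If $H_{n-1}(L;\Z)$ is torsion free, then
\[ V_s-\{p\}\simeq IV\vee\bigvee^{\rho(x)}S^n. \]
\end{prop}

\begin{proof}
Write $V_s=M\cup_LF$ with $F=F_x$. We may assume that $p$ is an interior point of $F$. Let $F'$ be the complement in $F$ of an open ball around $p$. Both $L$ and $F'$ are simply connected. By Lefschetz duality, $H_*(F',L;\Z)$ is concentrated in degree $n$, where it is $H_n(F,L;\Z)\cong\Z^{\mu(x)}$. By the theorems of Hurewicz and Whitehead, any basis of this group gives a map $\varphi:P=\bigvee^{\mu(x)}S^{n-1}\to L$ with $F'\simeq L\cup_\varphi\cone(P)$ relative to $L$. Thus
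\[ V_s-\{p\}\simeq M\cup_\varphi\cone(P). \]

On $H_{n-1}$, the map $\varphi$ induces the boundary map $H_n(F,L;\Z)\to H_{n-1}(L;\Z)$. It is onto, and its kernel is free of rank $\rho(x)$. Let $\chi:\bigvee^{\rho(x)}S^{n-1}\to P$ represent a basis of the kernel. Since $L$ is $(n-2)$-connected, $\varphi\chi$ is nullhomotopic, so $\varphi$ extends to the mapping cone $L_{<n}$ of $\chi$. This extension is an integral truncation. As $L_{<n}$ is $P$ with $\rho(x)$ cells of dimension $n$ attached, $IV$ is $M\cup_\varphi\cone(P)$ with $\rho(x)$ cells of dimension $n+1$ attached.

If $H_{n-1}(L;\Z)$ is torsion free, the kernel is a direct summand. We may then choose the basis so that $P=P'\vee P''$ and $\chi$ is the inclusion of $P''$. Then $L_{<n}\simeq P'$, and $\varphi|_{P''}$ is nullhomotopic. The wedge decomposition follows.
\end{proof}

\section{Deformation of Singularities and the Splitting of Nearby Cycles}\label{sec.sheaves}

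In this section $V$ is a variety that is a local complete intersection. Then $\cA=\Q_V[n]$ is a perverse sheaf; for this and the other standard facts used below, see \cite[Chapters 4 and 5]{Di}. Let $\DD$ denote Verdier duality. The fundamental class is a morphism
\[ c\in\Hom(\cA,\DD\cA)=H_{2n}(V). \]
An element of this group is determined by its restriction to $V_{\rm reg}$, and hence $\DD c=\pm c$. The morphism $c$ is invertible over an open set exactly when that set is a rational homology manifold. A \emph{skyscraper} is a perverse sheaf with finite support. We identify it with a finite collection of vector spaces.

The construction below follows the pattern of the tilting extensions of Beilinson, Bezrukavnikov and Mirkovi\'c \cite{BBMi}. The idea of splitting off skyscrapers by means of an intersection form is taken from de Cataldo and Migliorini \cite{dCM}.

\begin{prop}\label{prop.is}
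Suppose that $V$ is a rational homology manifold away from a finite set.
\begin{itemize}
\item[(a)] The morphism $c$ has a minimal factorization $\cA\to\IS_V\to\DD\cA$. The perverse sheaf $\IS_V$ is unique up to isomorphism, and $\DD\IS_V\cong\IS_V$.
\item[(b)] Let $\cA\stackrel{a}{\to}\cP\stackrel{b}{\to}\DD\cA$ be an admissible factorization of $c$ such that $\coker a$ is a skyscraper. Then $\cP\cong\IS_V\oplus\cC$, where $\cC$ is a skyscraper with
\[ \dim\cC_x=\dim(\coker a)_x-\dim\redh_{n-1}(L_x). \]
\item[(c)] The group $\HH^{i-n}(V;\IS_V)$ is $H^i(V)$ for $i<n$ and $H^{2n-i}(V)^*$ for $i>n$. For $i=n$ it is the middle term of a minimal factorization of $H^n(V)\to H^n(V)^*$. In particular, it is isomorphic to $\hHI^i(V)$ whenever $V$ has a duality extension.
\end{itemize}
\end{prop}

\begin{proof}
Let $\cK$, $\cI$ and $\cQ$ be the kernel, image and cokernel of $c$. By hypothesis, $\cK$ and $\cQ$ are skyscrapers. The stalk functor $\mathcal{H}^0(-)_x$ is right exact on perverse sheaves and kills $\cA$. Therefore
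\begin{equation}\label{eq.q}
\cQ_x=\mathcal{H}^0(\DD\cA)_x=H_n(V,V-\{x\})=\redh_{n-1}(L_x).
\end{equation}

(a) By the snake lemma, a minimal factorization of $c$ is the same as a commutative diagram with exact rows
\[ \begin{array}{ccccccccc}
0&\to&\cA&\to&\cP&\to&\cQ&\to&0\\
&&\downarrow&&\downarrow&&\|&&\\
0&\to&\cI&\to&\DD\cA&\to&\cQ&\to&0,
\end{array} \]
in which the left vertical arrow and the bottom row are the canonical ones. An extension can serve as the top row exactly when its class in $\Ext^1(\cQ,\cA)$ maps to the class of the bottom row in $\Ext^1(\cQ,\cI)$. In the derived category there is an exact sequence
\[ \Hom(\cQ,\cK[1])\to\Ext^1(\cQ,\cA)\to\Ext^1(\cQ,\cI)\to\Hom(\cQ,\cK[2]). \]
The outer terms vanish because $\cQ$ and $\cK$ are skyscrapers. This proves existence and uniqueness. The dual of a minimal factorization of $c$ is a minimal factorization of $\DD c=\pm c$, so uniqueness gives self-duality.

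(b) Away from a finite set, $a$ and $c$ are invertible, so $\ker b$ is a skyscraper. Let $\vartheta:\ker b\to\coker a$ be the natural map. Choose a complement $\cC$ of $\ker\vartheta$ in $\ker b$, and a map $\coker a\to\cC$ that is left inverse to $\vartheta|_\cC$. The composition $q:\cP\to\coker a\to\cC$ is the identity on $\cC$, so $\cP=\cP'\oplus\cC$ with $\cP'=\ker q$. The subobject $\cP'$ contains $\im a$. It maps onto $\DD\cA$, since $b$ kills $\cC$. Moreover,
\[ \cP'\cap\ker b=\ker\vartheta\subset\im a. \]
Thus $\cP'\cong\IS_V$ by (a). Finally $\coker a\cong\cQ\oplus\cC$, and \eqref{eq.q} gives the dimension of $\cC_x$.

(c) Take hypercohomology of the sequences
\[ 0\to\cA\to\IS_V\to\cQ\to0,\qquad 0\to\cK\to\IS_V\to\DD\cA\to0. \]
Skyscrapers have hypercohomology only in degree $0$. This gives the assertion for $i\neq n$, and an admissible factorization for $i=n$. The factorization is minimal because $\cK\to\IS_V$ factors through $\cA$.
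\end{proof}

For smooth $V$ we have $\IS_V=\Q_V[n]$. So for a smoothing, the left side of the next formula is the nearby cycle complex.

\begin{thm}\label{thm.split} {\rm(Splitting Theorem.)}
Let $V$ be a variety with isolated complete intersection singularities, and let $V_s$ be a nearby fiber, possibly singular, of a proper flat deformation of $V$ over a disc. Then
\[ Rr_*\IS_{V_s}\cong\IS_V\oplus\cC, \]
where $\cC$ is the skyscraper on $\Sing V$ with
\[ \dim\cC_x=\rho(x)-\sum_{y\in\Sing V_s,\ r(y)=x}\rho(y). \]
\end{thm}

\begin{proof}
A subscript $s$ will mark the objects attached to $V_s$. By proper base change, the cone of the unit $\cA\to Rr_*\cA_s$ is the skyscraper with stalks $H^n(G_x)$. So $Rr_*\cA_s$ is perverse, and the unit is a monomorphism. Dually, $Rr_*\DD\cA_s$ is perverse and $Rr_*\DD\cA_s\to\DD\cA$ is an epimorphism.

Put $\cP=Rr_*\IS_{V_s}$. There are distinguished triangles
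\[ Rr_*\cA_s\to\cP\to r_*\cQ_s\stackrel{[1]}{\to},\qquad r_*\cK_s\to\cP\to Rr_*\DD\cA_s\stackrel{[1]}{\to}. \]
Their outer terms are perverse. Hence $\cP$ is perverse, and both triangles are short exact sequences. We obtain a monomorphism and an epimorphism
\[ a:\cA\to Rr_*\cA_s\to\cP,\qquad b:\cP\to Rr_*\DD\cA_s\to\DD\cA. \]
Their composition is $c$, since this is true over $V_{\rm reg}$. The cokernel of $a$ is a skyscraper. By \eqref{eq.gx}, \eqref{eq.q} and \eqref{eq.link}, its dimension at $x$ is
\[ \Big(\mu(x)-\sum_y\mu(y)\Big)+\sum_y\big(\mu(y)-\rho(y)\big)=\mu(x)-\sum_y\rho(y). \]
Now apply Proposition \ref{prop.is}(b), and subtract $\dim\redh_{n-1}(L_x)=\mu(x)-\rho(x)$.
\end{proof}

\begin{remark}\label{rem.bbm}
In the setting of \cite{BBM}, the sheaf defined there is the quotient of the nearby cycles by the image, under the variation morphism, of $\im(T-1)\subset H^n(F_x)$. If $T$ is semisimple in the eigenvalue $1$, their splitting and the Krull--Schmidt theorem show that it is isomorphic to $\IS_V$. Otherwise its stalk at $x$ has cohomology $\ker(T-1)\cap\im(T-1)\neq0$ in degree $-1$. Since $H^{n-1}(F_x)=0$, it is then not a summand of the nearby cycles. So a different sheaf is needed to remove their hypothesis.

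For threefolds with several nodes, the existence of an intersection space complex and its splitting are taken as hypotheses in the recent paper \cite{Ra}. That paper, like \cite{BBM}, also considers mixed Hodge modules. Our splitting is a statement about perverse sheaves only.
\end{remark}

We turn to non-isolated singularities. Let $V=\{f=0\}\subset\PP^{n+1}$ be any reduced hypersurface of degree $d$, with a fixed Whitney stratification. Call a form $g$ of degree $d$ \emph{transverse} if $\{g=0\}$ is smooth and transverse to all strata. Generic forms are transverse. The pencil $f+sg$ is then a smoothing of $V$. Let $\Psi_g$ and $\Phi_g$ be the nearby and vanishing cycles of the constant sheaf on its total space, shifted by $[n]$. The total space is a local complete intersection, so there is an exact sequence of perverse sheaves
\[ 0\to\cA\stackrel{a}{\to}\Psi_g\to\Phi_g\to0. \]
The monodromy $T$ acts on this sequence, trivially on $\cA$, and $\Phi_g$ is supported on $\Sing V$. The sheaf $\Psi_g$ is self-dual because the general fiber is smooth. The dual of $a$ is therefore an epimorphism $b:\Psi_g\to\DD\cA$, and $ba=c$, as one checks over $V_{\rm reg}$.

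We shall use the theorem of Parusi\'nski and Pragacz that there are no vanishing cycles along the base locus of such a pencil (\cite[Proposition 5.1]{PP}; see \cite[Section 2.1]{MPT}):
\begin{equation}\label{eq.base}
(\Phi_g)_v=0\quad\text{for all } v\in V\cap\{g=0\}.
\end{equation}

\begin{thm}\label{thm.iff}
For a reduced projective hypersurface $V$, the following are equivalent.
\begin{itemize}
\item[(i)] $V$ is a rational homology manifold away from a finite set.
\item[(ii)] There is a perverse sheaf $\cP$, restricting to $\Q[n]$ on $V_{\rm reg}$, which is a direct summand of $\Psi_g$ for all $g$ in a nonempty Zariski open set of transverse forms.
\end{itemize}
If they hold, then $\Psi_g\cong\IS_V\oplus\cC_g$ for every transverse $g$, with $\cC_g$ supported on $\Sing V$.
\end{thm}

\begin{proof}
If $\cE$ is a perverse sheaf supported on $\Sing V$, its cohomology sheaves vanish in degrees $\leq-n$. Thus $\Hom(\cA,\cE)=\HH^{-n}(V;\cE)=0$, and dually $\Hom(\cE,\DD\cA)=0$. This has the following consequence.
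\begin{itemize}
\item[$(*)$] If $\Psi_g=\cP\oplus\cE$ with $\cE$ supported on $\Sing V$, then $a$ and $b$ induce an admissible factorization of $c$ through $\cP$.
\end{itemize}

Assume (i), with finite exceptional set $Z$, and let $g$ be transverse. Write $\Psi_g=\Psi_1\oplus\Psi_{\neq1}$, where $T-1$ is nilpotent on the first summand and invertible on the second. Decompose $\Phi_g$ in the same way. Then $\Psi_{\neq1}\cong\Phi_{\neq1}$ is supported on $\Sing V$. By $(*)$, the morphism $c$ factors admissibly through $\Psi_1$, and $\Psi_1/\cA=\Phi_1$.

We claim that $\Phi_1$ is supported on $Z$. Let $v\in V-Z$. By \eqref{eq.base} we may assume that $g(v)\neq0$. The stalk of $\Phi_g$ at $v$ is then the reduced cohomology of the Milnor fiber $F_v$ of the germ $(V,v)$, which is connected because $V$ is reduced. The link $L_v\subset S^{2n+1}$ has the rational homology of $S^{2n-1}$. By Alexander duality, its complement has the rational cohomology of a circle. If $e_i$ is the dimension of the kernel of $T-1$ on $H^i(F_v)$, the Wang sequence gives
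\[ e_{i-1}+e_i=b_i(S^{2n+1}-L_v). \]
Since $e_0=1$, we get $e_i=0$ for all $i>0$, which proves the claim. By Proposition \ref{prop.is}(b), $\Psi_1$ is the sum of $\IS_V$ and a skyscraper. This proves the last assertion of the theorem, and with it (ii).

Conversely, assume (ii), and let $U$ be the given Zariski open set. Each point $v\in V$ determines the hyperplane of forms vanishing at $v$, and distinct points determine distinct hyperplanes. The complement of $U$ contains only finitely many hyperplanes. Hence there is a finite set $Z$ such that every $v\in V-Z$ is a zero of some $g\in U$. By \eqref{eq.base}, the stalk $\cP_v$ is then a summand of $\Q[n]$.

Now fix one $g_0\in U$. By $(*)$, there is an admissible factorization $\cA\stackrel{a}{\to}\cP\stackrel{b}{\to}\DD\cA$ of $c$. The map $a$ is nonzero on the cohomology of every stalk, because it sends $1$ to the unit in the cohomology of the local Milnor fiber. It is therefore an isomorphism over $V-Z$. So $c=ba$ is an epimorphism over $V-Z$. Since $\DD c=\pm c$, it is also a monomorphism there. Thus $V-Z$ is a rational homology manifold.
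\end{proof}

\section{Higher-Dimensional Examples}\label{sec.examples}

\begin{example} {\it Monodromy that is not semisimple.}\\
Let $V\subset\PP^5$ be a hypersurface whose only singular point has the local equation
\[ x^p+y^q+z^m+xyz+v^2+w^2=0,\qquad \tfrac1p+\tfrac1q+\tfrac1m<1. \]
This is the double suspension of a cusp singularity. It has $\mu=p+q+m-1$, and the eigenvalue $1$ of $T$ has a single Jordan block, of size two. By Remark \ref{rem.bbm}, the sheaf of \cite{BBM} does not split off the nearby cycles. By Theorem \ref{thm.split}, the sheaf $\IS_V$ does, and the complement has dimension $p+q+m-2$.
\end{example}

\begin{example} {\it Threefolds with canonical singularities.}\\
Away from finitely many points, a threefold with canonical singularities is either smooth or locally the product of a Du Val singularity and a disc \cite{Re}. Such products are rational homology manifolds. So Theorem \ref{thm.iff} gives a splitting for every hypersurface $V\subset\PP^4$ with canonical singularities, including those singular along curves, and Corollary \ref{cor.banagl} applies with $\sigma=0$. For a singular Calabi--Yau quintic of this kind,
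\[ b_2(IV)=b_4(IV)=1,\qquad b_3(IV)=204-\rho(V). \]
We have $b_3(IV)=204$ if $V$ is a conifold, and $b_3(IV)\leq202$ in every other case.
\end{example}

\begin{example} {\it Five hyperplanes.}\\
Let $V=\{z_0z_1z_2z_3z_4=0\}\subset\PP^4$. Its complement is $(\C^*)^4$, and the sequence of the pair $(\PP^4,V)$ gives $H^3(V)\cong H^4_c((\C^*)^4)\cong\Q$. The cup product on this line is zero, being alternating. By \eqref{eq.dim}, the Betti numbers of $\hHI^*(V)$ are $1,0,1,2,1,0,1$, and $\rho(V)=202$. The variety fails to be a rational homology manifold along a union of planes. So Theorem \ref{thm.stab} holds for $V$, although by Theorem \ref{thm.iff} the nearby cycle complexes have no common summand extending $\Q_{V_{\rm reg}}[3]$.
\end{example}

\begin{example} {\it A singularity that is not a complete intersection.}\\
Let $V\subset\PP^7$ be the projective cone over the del Pezzo surface of degree six. This surface is a hyperplane section of both $\PP^1\times\PP^1\times\PP^1$ and the flag threefold. Degenerating either threefold $Y$ to the cone over its hyperplane section exhibits $Y$ as a smoothing of $V$. Suppose that a perverse sheaf $\cP$ extending $\Q_{V_{\rm reg}}[3]$ were a summand of both nearby cycle complexes. The complements would be skyscrapers, so $\HH^{-1}(V;\cP)\cong H^2(Y)$ for both choices of $Y$. These groups have dimensions $3$ and $2$, a contradiction. The complete intersection hypothesis in Theorem \ref{thm.split} therefore cannot be dropped, however $\IS_V$ is defined.
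\end{example}

\end{document}
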